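# A short proof of the localic Gelfand duality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry proved that, in any topos with a natural numbers object, compact regular locales are dual to commutative unital localic C\*-algebras. We give a short direct proof. It uses no completions, no theory of metric locales, no effective descent and no earlier form of Gelfand duality. The main tools are Isbell's observation that dense sublocales have dense intersection, and an elementary inequality for polynomials on a cube.

## 1. The theorem

We work in an elementary topos with a natural numbers object, without excluded middle or choice. The symbols $\mathbb R$ and $\mathbb C$ denote locales, and $r,\varepsilon,\delta$ denote positive rationals. Rings are commutative and unital, possibly zero, and homomorphisms preserve $1$. Norms take values in the nonnegative upper reals. Thus a norm is specified by the opens $B_r=\{\|a\|<r\}$, and $x\le y$ means that $y<r$ implies $x<r$.

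For $k=\mathbb Q$ or $\mathbb Q[i]$, a *normed $k$-algebra* is a $k$-algebra in the category of locales with a norm such that:

- **(N1)** The $B_r$ cover, $\|a+b\|\le\|a\|+\|b\|$, $\|ab\|\le\|a\|\|b\|$, and $\|\lambda a\|=|\lambda|\|a\|$ for $\lambda\in k$.
- **(N2)** Every open containing $0$ contains some $B_\varepsilon$.

A *C\*-locale* is an overt (that is, locally positive) normed $\mathbb Q[i]$-algebra with an antilinear multiplicative involution satisfying $\|a^*a\|=\|a\|^2$. Morphisms are locale maps that are $*$-algebra homomorphisms. These are Henry's axioms [H, §4], except that we do not assume an action of all of $\mathbb C$. That action comes for free, and morphisms and characters are automatically $\mathbb C$-linear and contractive (§7).

**Theorem** (Henry [H, 4.2.5]).

1. *For every compact regular locale $X$, the exponential $[X,\mathbb C]$ with the supremum norm is a C\*-locale.*
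2. *The characters $A\to\mathbb C$ of a C\*-locale $A$ are classified by a compact regular locale $\operatorname{Spec}A$.*
3. *The evaluation maps $A\to[\operatorname{Spec}A,\mathbb C]$ and $X\to\operatorname{Spec}[X,\mathbb C]$ are isomorphisms, and the first is isometric.*

*These constructions form an anti-equivalence between C\*-locales and compact regular locales.*

### Previous work

Banaschewski and Mulvey [BM] proved the duality between ordinary commutative C\*-algebras and compact *completely* regular locales in Grothendieck toposes. They also conjectured the theorem above. Coquand and Spitters [CS], building on [C], gave a fully constructive proof of the ordinary duality.

Henry [H] proved the conjecture. He develops metric locales, their completions and their mapping spaces, then pulls back along an open surjection to reduce to the ordinary duality. He also sketches a variant by stackification, which avoids mapping spaces but still needs completions, effective descent and the ordinary duality. Manuell later treated uniform completions [M1] and spectra of localic semirings [M2], taking the overtness of $[X,\mathbb R]$ from [H]. I know of no other proof of the theorem.

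### What is new

The contribution is the proof. We keep Henry's idea of acquiring points by base change and make the following replacements.

| In [H] | Here |
|---|---|
| Metric locales, completions and extension theorems | Two elementary facts, Lemmas 4 and 10 |
| The locale of metric maps | A two-axiom coding of real functions, Proposition 11 |
| A localic axiom of choice | An intersection of dense opens, Lemma 1 |
| Determination of the positive opens of $[X,\mathbb R]$ | A consequence of Stone–Weierstrass, Proposition 9 |
| Descent theorems, cited | Lemma 3 |
| Ordinary Gelfand duality, cited | Polynomial estimates, Lemmas 5–7 |

Only the general locale theory listed in §2 is assumed.

## 2. Background

For the following standard facts see [J2, Part C], [JT] and [M3]. The exponential is due to Hyland [Hy], and a constructive Tychonoff theorem is in [JV].

**Stages.** To work *at stage $T$*, for a locale $T$, is to work in $\mathrm{Sh}(T)$. Locales there are the same as locales over $T$. A locale $Z$ has a base change $Z_T=T\times Z$, whose points are the maps $T\to Z$. Base change preserves limits, presentations by generators and relations, and bases. In particular, the opens $U_T$, for $U$ open in $Z$, form a base of $Z_T$.

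Equations between maps and inclusions between opens can be checked on points at all stages. Pointwise arguments below are meant in this sense. Every result we prove is constructive, so it may be applied at any stage.

**Overt locales.** We regard a truth value $\varphi$ as the open $\bigvee\{Z\mid\varphi\}$ of any locale $Z$. The locale $Z$ is overt when every open $U$ has a least truth value $\operatorname{Pos}U$ above it. We call $U$ *positive* when $\operatorname{Pos}U$ holds, for example when $U$ has a point. Any union in an overt locale may be restricted to its positive terms, and a positive union has a positive term.

Discrete locales are overt, as are opens, sums and finite products of overt locales. A locale at stage $T$ is overt exactly when its map to $T$ is open.

For overt $Z$, the map $V\mapsto V\times Z$ has a left adjoint $\exists_Z:\mathcal O(T\times Z)\to\mathcal O(T)$. It commutes with pullback in $T$ and satisfies
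$$\exists_Z(V\times U)=V\wedge\operatorname{Pos}U .$$
In particular $Z_T$ is overt and $\operatorname{Pos}(U_T)=\operatorname{Pos}U$.

**Compact regular locales.** Write $V\prec U$ if $\neg V\vee U=X$. In a compact regular locale $X$, this relation interpolates and equals the way-below relation $\ll$. Compact regularity passes to closed sublocales and base changes, and it holds for the cube $[-1,1]^{\mathbb N}$.

For compact regular $X$, the exponential $C(X)=[X,\mathbb R]$ exists and commutes with base change. It has a subbase of opens $[U\ll f^*V]$, whose points at any stage are the maps $f$ with $U\ll f^*V$.

## 3. Density

Call $f:Z\to W$ *dense* if $f^*U\le\varphi$ implies $U\le\varphi$, for all opens $U$ and truth values $\varphi$. This is usually called strong or fibrewise density. It suffices to check it on a base. Surjections are dense, and if $gf$ is dense then so is $g$. We use four further consequences of the definition.

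- **(D1)** If $f$ is dense and $Z$ is overt, then $W$ is overt, with $\operatorname{Pos}U=\operatorname{Pos}f^*U$. The same formula shows that a dense sublocale of an overt locale is overt.
- **(D2)** For overt $Z$, density says that $U\le\operatorname{Pos}f^*U$ for all $U$ in a base. So dense maps with overt domain are stable under base change and finite products.
- **(D3)** Maps $u,v:W\to\mathbb R$ that agree along a dense map are equal, since the open $\{|u-v|>0\}$ is empty.
- **(D4)** Any intersection of dense sublocales is dense (Isbell [I], Johnstone [J1]). Indeed, an embedding $f$ is dense exactly when the image of $f_*$ contains all truth values, and sublocales are intersected by intersecting these images.

A family of points is *dense* if the corresponding map from a discrete locale is dense. A *faithful stage* is a positive overt locale. A product of two faithful stages is faithful.

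**Lemma 1.** *An overt locale $Z$ with a point has a dense sequence of points at some faithful stage.*

*Proof.* The projection $\pi_n:Z^{\mathbb N}\to Z^n$ has a section $j_n$, obtained by padding with the given point. The opens $\pi_n^*V$ form a base, so the $j_n$ give a dense map $\coprod_nZ^n\to Z^{\mathbb N}$. Hence $Z^{\mathbb N}$ is overt and positive.

For a positive open $U$ of $Z$, put $D_U=\bigvee_n\{z_n\in U\}$. This open of $Z^{\mathbb N}$ is dense. Indeed, if $\pi_n^*V\wedge D_U\le\varphi$, pulling back along $j_{n+1}$ gives $V\times U\le\varphi$. Applying $\exists_Z$ gives $V\le\varphi$.

By (D4) and (D1), $Y=\bigcap_UD_U$ is a faithful stage. At stage $Y$, the coordinate sequence $(z_n)$ meets every positive basic open $U_Y$, so it is dense. ∎

The next lemma is the dense case of the closed subgroup theorem, with Johnstone's argument by translates (see [J1]).

**Lemma 2.** *A dense localic subgroup $H$ of an overt abelian localic group $G$ is all of $G$.*

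*Proof.* Let $g$ be a point of $G$ at a stage $T$. At that stage $H$ and $g+H$ are dense, by (D1) and (D2). Their intersection $W$ is therefore positive and overt, so $W\to T$ is surjective. At stage $W$ there is a point $h$ with $h\in H$ and $h-g\in H$, so $g\in H$. Thus the composite $W\to T\xrightarrow{g}G$ factors through $H$. Since $W\to T$ is surjective, so does $g$. ∎

**Lemma 3.** *Each of the following holds if it holds at a faithful stage $Y$: an inclusion between opens; invertibility of a map; overtness, compactness or regularity of a locale.*

*Proof.* We use $\exists_Y(W\times U)=U$ for positive opens $W$ of $Y$. This settles inclusions.

If $f_Y$ is invertible, it follows that $f^*$ is injective. It is also surjective, since $Y\times U=f_Y^*N$ implies $U=f^*\exists_YN$.

If $Z_Y$ is overt at stage $Y$, then $Y\times Z\to Y\to1$ is open. So $Y\times Z$ is overt, and (D1) applies to the surjection $Y\times Z\to Z$.

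Suppose $Z_Y$ is compact, and let $(U_i)$ be a directed cover of $Z$. Then $Y$ is covered by opens $W$ such that $W\times Z\le Y\times U_i$ for some $i$. One such $W$ is positive, and applying $\exists_Y$ gives $U_i=Z$.

Suppose $Z_Y$ is regular, and let $U$ be open in $Z$. Then $Y\times U$ is a union of rectangles $W\times V$ with $W$ positive and $V_W\prec U_W$. For each of them, $W\times Z=N\vee(W\times U)$ for some open $N$ disjoint from $Y\times V$. So $Z=\exists_YN\vee U$ with $\exists_YN$ disjoint from $V$, which gives $V\prec U$. These $V$ cover $U$. ∎

## 4. Real algebras and polynomials

We first prove the theorem over $\mathbb R$. A *real C\*-locale* is an overt normed $\mathbb Q$-algebra satisfying

- **(N3)** $\|a\|^2\le\|a^2+b^2\|$.

Morphisms are ring homomorphisms in locales. The axioms are stable under base change; for (N2), use the base of opens $U_T$. By (N3) the powers $\|1\|^{2^n}$ are bounded by $\|1\|$, so $\|1\|\le1$.

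**Lemma 4.** *A family $S$ of points of a normed algebra $A$ is dense if and only if, for each $\varepsilon$, the balls $s+B_\varepsilon$ with $s\in S$ cover $A$. In that case these balls, as $\varepsilon$ varies, form a base.*

*Proof.* Every open $U$ is the union of the opens $V$ such that $V+B_\varepsilon\subseteq U$ for some $\varepsilon$. To see this, write $\{(a,b)\mid a+b\in U\}$ as a union of rectangles, restrict to $b=0$, and use (N2).

Suppose the balls cover. A point of such a $V$ is within $\varepsilon$ of some $s$, and then $s\in U$. Hence $U\le(\exists s\in S.\ s\in U)$, which is density.

Conversely, suppose $S$ is dense, and let $a$ be a point of an open $V$ at any stage. By (D2), $V\wedge(a+B_\varepsilon)$ contains some $s$. Hence $V\le\bigvee_{s\in V}(s+B_\varepsilon)$. Taking $V=A$ shows that the balls cover. Taking $V$ as in the first paragraph shows that they form a base. ∎

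For the rest of this section, $A$ is a real C\*-locale and $\mathbf a=(a_0,a_1,\dots)$ is a sequence of points of $B_1$. Polynomials belong to $\mathbb Q[t_0,t_1,\dots]$.

**Lemma 5.** *If a polynomial $h$ is nonnegative at all rational points of $[-1,1]^{\mathbb N}$, then $\|b\|^2\le\|b^2+h(\mathbf a)\|$ for every point $b$ of $A$.*

*Proof.* Let $P$ be the set of points $x$ such that for every $\varepsilon$ there is a point $y$ with $\|x-y^2\|<\varepsilon$. It is closed in norm, closed under products, and contains the nonnegative rationals. By (N3) and approximation,
$$\|b\|^2\le\|b^2+y\|\quad\text{and}\quad\|x\|\le\|x+y\|\qquad(x,y\in P).\tag{1}$$
So it suffices to show that $h(\mathbf a)\in P$. Steps 1 and 2 adapt an argument of Kelley and Vaught [KV], also used in [CS]. Step 3 is a form of Bernstein's approximation [B].

*Step 1: if $\|x\|<r$, then $r-x\in P$.* By scaling, assume $r=1$, and take a rational $\rho$ with $\|x\|<\rho<1$. Put $y_0=0$ and $y_{n+1}=(x+y_n^2)/2$. By induction, $\|y_n\|\le\rho$ and $\|y_{n+1}-y_n\|\le\rho^n$. Therefore
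$$(1-y_n)^2-(1-x)=2(y_{n+1}-y_n)\longrightarrow0 .$$

*Step 2: $P$ is closed under sums.* Let $x,y\in P$ have norms less than $r$. By Step 1 and (1), $\|r-x\|\le r$ and $\|r-y\|\le r$. So $\|2r-x-y\|<2r+\varepsilon$ for every $\varepsilon$. Step 1 gives $x+y+\varepsilon\in P$, and hence $x+y\in P$.

*Step 3.* Suppose first that $g(u_1,\dots,u_m)$ has degree at most one in each variable and is nonnegative on $\{\pm1\}^m$. Then
$$g=\sum_{\sigma\in\{\pm1\}^m}g(\sigma)\prod_i\frac{1+\sigma_iu_i}{2},$$
so by Steps 1 and 2 its value at any points of $B_1$ lies in $P$.

Now replace each variable $t_i$ of $h$ by the mean $(t_{i1}+\dots+t_{iN})/N$ of $N$ new variables. Expand, and reduce using $t_{ij}^2=1$. Reduction does not change values at signs, so the result is a polynomial $g$ of the kind just considered. Let $x_N\in P$ be its value at $t_{ij}=a_i$.

A monomial of degree $d$ expands into an average of $N^d$ monomials. Those without a repeated variable evaluate to the original monomial at $\mathbf a$. The others form a proportion at most $d^2/N$, and each has an error of norm at most $2$. Thus $x_N\to h(\mathbf a)$, and $h(\mathbf a)\in P$. ∎

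Define the *joint spectrum* $K\subseteq[-1,1]^{\mathbb N}$ of $\mathbf a$ as the closed complement of
$$\bigvee\bigl\{\{|q|>1\}\ \big|\ q\text{ a polynomial with }\|q(\mathbf a)\|<1\bigr\}.$$
It is compact regular.

**Lemma 6.** *For every polynomial $p$, we have $|p|\le\|p(\mathbf a)\|$ on $K$. Conversely, if $|p|<r$ on $K$, then $\|p(\mathbf a)\|\le r$.*

*Proof.* The first claim follows from the definition by scaling.

For the second, compactness of the cube gives $q_1,\dots,q_m$ with $\|q_j(\mathbf a)\|<1$ such that $\{|p|<r\}$ and the opens $\{|q_j|>1\}$ cover the cube. Let $M$ be a rational bound for $p^2$ on the cube. For every $n$, the polynomial
$$h=r^2-p^2+M\sum_jq_j^{2n}$$
is nonnegative there. Lemma 5 with $b=p(\mathbf a)$ gives
$$\|p(\mathbf a)\|^2\le r^2+M\sum_j\|q_j(\mathbf a)\|^{2n}.$$
Let $n\to\infty$. ∎

## 5. The algebra of functions

Let $X$ be compact regular. Give $C(X)$ the pointwise operations, and let $B_r=[X\ll f^*(-r,r)]$. Thus $\|f\|<r$ means that $|f|<r$ throughout $X$. By compactness this defines a finite upper real. Axioms (N1) and (N3) follow from the corresponding inequalities in $\mathbb R$.

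For (N2), it suffices to consider a subbasic open $[U\ll f^*V]$ containing $0$. Then $U$ is way below the directed union of $\{\emptyset\}\cup\{X\mid0\in V\}$. So either $U=\emptyset$, and the subbasic open is everything, or $V$ contains some $(-\varepsilon,\varepsilon)$, and the subbasic open contains $B_\varepsilon$.

Only overtness remains. We deduce it from the Stone–Weierstrass theorem, which is needed later anyway.

**Lemma 7** (Stone–Weierstrass). *Let $S$ be a $\mathbb Q$-algebra of maps $X\to\mathbb R$ such that the opens $\{s>0\}$, $s\in S$, form a base. Then $S$ is dense in $C(X)$.*

*Proof.* The hypothesis is stable under base change. By Lemma 4, it therefore suffices to approximate a map $f:X\to\mathbb R$ uniformly by elements of $S$.

Fix $\varepsilon$. The opens $\{|f-c|<\varepsilon\}$ with $c\in\mathbb Q$ cover $X$, and $\{s>0\}=\bigvee_{k\in\mathbb N}\{ks>2\}$. By compactness there are $s_1,\dots,s_m\in S$ and $c_1,\dots,c_m\in\mathbb Q$ with
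$$X=\bigvee_j\{s_j>2\},\qquad |f-c_j|<\varepsilon\ \text{ on }\{s_j>0\}.$$
Let $M>0$ be a rational bound for all $|s_j|$ and $|f-c_j|$. Put $\theta=(M+1)/(M+2)$, and choose $n$ with $mM\theta^n\le\varepsilon$. Define elements of $S$ by
$$g_j=\Bigl(\frac{M+s_j}{M+2}\Bigr)^n,\qquad G=\sum_jg_j,\qquad H=\sum_jc_jg_j .$$
Then $g_j\ge0$ and $G\ge1$. On each of the opens $\{s_j>0\}$ and $\{s_j<1\}$, which cover $X$, we have $|f-c_j|\,g_j\le\varepsilon g_j+M\theta^n$. Summing gives $|fG-H|\le2\varepsilon G$, so $|f-H/G|\le2\varepsilon$.

Finally, let $L\ge1$ be a rational bound for $G$. The series $H/G=(H/L)\sum_k(1-G/L)^k$ converges uniformly, and its partial sums lie in $S$. ∎

Say that $X$ *has enough functions* if the opens $\{g>0\}$, for $g:X\to\mathbb R$, form a base. This property is stable under base change. The next proof is Urysohn's, with dependent choice replaced by a locale of branches as in [MW] and [H].

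**Lemma 8.** *$X$ has enough functions at some faithful stage.*

*Proof.* A *node* of level $n$ is a family of opens $(V_d)$, indexed by $d\in\{0,2^{-n},\dots,1\}$, with $V_d\prec V_e$ for $d<e$. Its *children* are its extensions to level $n+1$. By interpolation, every node has a child.

Let $E$ be the locale of infinite branches, presented by declaring each node to be covered by its children. Its opens are the sets $I$ of nodes such that a node belongs to $I$ exactly when all its children do. Since children exist, $\{\nu\mid\varphi\}$ is such a set for every truth value $\varphi$, and so it is the open $\varphi$. Hence $E$ is overt, and $I$ is positive exactly when it is inhabited. In particular, the basic open of each node is positive.

The locale $E$ has a point, given by $V_d=\emptyset$ for all $d$. By Lemma 1 it has a dense sequence at some faithful stage. At that stage, every pair $V_0\prec V_1$ of the original opens extends to a branch $(V_d)$, indexed by the dyadic rationals in $[0,1]$. Put $V_d=\emptyset$ for $d<0$ and $V_d=X$ for $d>1$. The opens
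$$\{f<c\}=\bigvee_{d<c}V_d,\qquad\{f>c\}=\bigvee_{d>c}\neg V_d\qquad(c\in\mathbb Q)$$
form a Dedekind cut, which is located because $\neg V_d\vee V_e=X$ for $d<e$. The resulting function satisfies $V_0\le\{1-f>0\}\le V_1$. By regularity, these opens form a base. ∎

**Proposition 9.** *$C(X)$ is a real C\*-locale.*

*Proof.* At the stage given by Lemma 8, $C(X)$ has a dense set of points by Lemma 7. It is therefore overt there, by (D1). Apply Lemma 3. ∎

## 6. The spectrum

Let $A$ be a real C\*-locale. A *character* at stage $T$ is a ring homomorphism $\chi:A_T\to\mathbb R_T$ in locales.

Characters are contractive. Indeed, by (N2), $|\chi|<1$ on some $B_\delta$. If $\|a\|<1$, then $a^n\in B_\delta$ for some $n\ge1$. So $|\chi(a)|^n<1$, and $|\chi(a)|<1$. Scaling gives $|\chi(a)|\le\|a\|$.

**Lemma 10.** *Let $(U_i,c_i,\varepsilon_i)$ be a family of opens $U_i$ of a locale $Z$, maps $c_i:Z\to\mathbb R$ and positive rationals $\varepsilon_i$. Suppose that $|c_i-c_j|\le\varepsilon_i+\varepsilon_j$ on $U_i\wedge U_j$, and that for each $\varepsilon$ the $U_i$ with $\varepsilon_i\le\varepsilon$ cover $Z$. Then there is a unique $F:Z\to\mathbb R$ with $|F-c_i|\le\varepsilon_i$ on each $U_i$.*

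*Proof.* For $c\in\mathbb Q$, put
$$\{F>c\}=\bigvee_iU_i\wedge\{c_i-\varepsilon_i>c\},\qquad\{F<c\}=\bigvee_iU_i\wedge\{c_i+\varepsilon_i<c\}.$$
The two halves of this cut are rounded. They are disjoint by the first hypothesis, and inhabited and located by the second. The required bounds follow from the definition. Any two solutions differ by at most $2\varepsilon$ for every $\varepsilon$. ∎

As in [H], we describe a function by the boxes that its graph meets. We first decode arbitrary consistent descriptions. We then keep those that equal the description of their own decoding.

**Proposition 11.** *There is a locale $\operatorname{Spec}A$ whose points at each stage are, naturally, the characters at that stage.*

*Proof.* Consider pairs $(U,\varepsilon)$ where $U$ is a positive open of $A$ and $\|a-b\|<\varepsilon$ on $U\times U$. For each $\varepsilon$ these $U$ cover $A$. To see this, write $\{\|a-b\|<\varepsilon\}$ as a union of rectangles $V\times V'$ and take the positive opens $V\wedge V'$.

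Let $L$ be the locale with generators $[U,\varepsilon,c]$, for such pairs and $c\in\mathbb Q$, and the relations:

- **(i)** $\bigvee_c[U,\varepsilon,c]=L$.
- **(ii)** $[U,\varepsilon,c]\wedge[U',\varepsilon',c']=\emptyset$ whenever $U\wedge U'$ is positive and $|c-c'|>2\varepsilon+2\varepsilon'$.

Since $U\wedge U'\le\operatorname{Pos}(U\wedge U')$, Lemma 10 gives a map $F:L\times A\to\mathbb R$ with $|F-c|\le2\varepsilon$ on $[U,\varepsilon,c]\times U$. Write $F_l=F(l,-)$. Let $\operatorname{Spec}A\subseteq L$ be defined by the further conditions:

- **(iii)** $[U,\varepsilon,c]=\{l\mid\exists a\in U.\ |F_l(a)-c|<\varepsilon\}$.
- **(iv)** $F_l$ is a ring homomorphism.

Because $A$ is overt, these conditions are equations between opens of $L$, compatible with base change. For example, additivity says that the open
$$\{l\mid\exists a,b.\ |F_l(a+b)-F_l(a)-F_l(b)|>0\}$$
is empty. So a point $l$ of $\operatorname{Spec}A$ gives a character $F_l$, and by (iii) this character determines $l$.

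Conversely, given a character $\chi$ at any stage, interpret $[U,\varepsilon,c]$ as $\exists a\in U.\ |\chi(a)-c|<\varepsilon$. Relation (i) holds because $U$ is positive. By contractivity, $[U,\varepsilon,c]$ implies that $|\chi-c|<2\varepsilon$ throughout $U$. This gives (ii), so we obtain a point $l$ of $L$. It also gives $F_l=\chi$, by uniqueness in Lemma 10. Hence $l$ satisfies (iii) and (iv). ∎

By its universal property, $\operatorname{Spec}$ commutes with base change.

**Proposition 12.** *If $\mathbf a$ is a dense sequence in $B_1$, then the points $p(\mathbf a)$ are dense in $A$, and $\chi\mapsto(\chi(a_n))_n$ is an isomorphism from $\operatorname{Spec}A$ to the joint spectrum $K$. For every real C\*-locale $A$, the locale $\operatorname{Spec}A$ is compact regular.*

*Proof.* The points $ma_n$ are dense in $B_m$, and these balls cover $A$. This proves the first claim. The stated map lands in $K$ because characters are contractive.

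For the inverse, apply Lemma 10 on $K\times A$ to the opens $K\times(p(\mathbf a)+B_\varepsilon)$, the maps $(x,b)\mapsto p(x)$ and the radii $\varepsilon$. On an overlap we have $\|(p-p')(\mathbf a)\|<\varepsilon+\varepsilon'$, so Lemma 6 gives the required compatibility. The covering condition is Lemma 4.

We obtain $F:K\times A\to\mathbb R$ with $F(x,p(\mathbf a))=p(x)$. By (D2) and (D3), $F(x,-)$ is a character, and it is the only one sending each $a_n$ to $x_n$. Hence $\operatorname{Spec}A\cong K$.

For general $A$, Lemma 1 gives a dense sequence in $B_1$ at a faithful stage. Lemma 3 then shows that $\operatorname{Spec}A$ is compact regular. ∎

## 7. Proof of the theorem

Let $A$ be a real C\*-locale and $X$ a compact regular locale. Maps $X\to\operatorname{Spec}A$ and homomorphisms $A\to C(X)$ both correspond to maps $X\times A\to\mathbb R$ that are homomorphisms in the second variable. So $C$ and $\operatorname{Spec}$ form a contravariant adjunction. Its units are the evaluation maps
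$$\Gamma:A\to C(\operatorname{Spec}A),\qquad\eta:X\to\operatorname{Spec}C(X).$$

### The map $\Gamma$ is an isometric isomorphism

By Lemmas 1 and 3, we may assume that $B_1$ has a dense sequence $\mathbf a$. Then $\operatorname{Spec}A=K$ and $\Gamma(p(\mathbf a))=p|_K$.

The map $\Gamma$ is contractive because characters are. Conversely, let $b$ be a point with $\|\Gamma b\|<r$. Given $\varepsilon$, take $p$ with $\|b-p(\mathbf a)\|<\varepsilon$. Then $|p|<r+\varepsilon$ on $K$, so Lemma 6 gives $\|b\|\le r+2\varepsilon$. This argument applies at every stage, so $\Gamma$ is isometric.

It follows that $s+B_\varepsilon=\Gamma^*(\Gamma s+B_\varepsilon)$ for $s=p(\mathbf a)$. These balls form a base by Lemma 4, so $\Gamma$ is an embedding.

The opens $\{p>0\}$ form a base of $K$, since they include the rational Euclidean balls in finitely many coordinates. By Lemma 7 the polynomials are dense in $C(K)$, so $\Gamma$ is dense. By Lemma 2 it is an isomorphism.

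### The map $\eta$ is an isomorphism

Put $X'=\operatorname{Spec}C(X)$. The triangle identity $C(\eta)\circ\Gamma=\mathrm{id}$ shows that $C(\eta)$ is an isomorphism. So, at every stage, composition with $\eta$ is a bijection from functions on $X'$ to functions on $X$.

By Lemmas 8 and 3, we may assume that both $X$ and $X'$ have enough functions. Then $\eta^*$ is surjective, since its image contains every $\{g>0\}$.

Next, $\eta^*U=\emptyset$ implies $U=\emptyset$. Indeed, if $\{g>0\}\le U$, then $\max(g,0)\circ\eta=0$, so $\max(g,0)=0$.

Finally, suppose that $\eta^*U\le\eta^*V$, and let $W\prec U$. Then $\eta^*W\ll\eta^*V$, so $\eta^*W\le\eta^*V'$ for some $V'\prec V$. By the previous paragraph $W\wedge\neg V'=\emptyset$, and hence $W\le V$. Regularity gives $U\le V$. Thus $\eta^*$ is also injective.

This proves the real form of the theorem.

### Passage to $\mathbb C$

The locale $[X,\mathbb C]=C(X)^2$ is overt and satisfies (N2), by Proposition 9. The remaining axioms follow pointwise. So it is a C\*-locale, with self-adjoint part $C(X)$. This is part 1.

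Now let $A$ be a C\*-locale. Commutativity gives $\|a^*\|^2=\|aa^*\|=\|a\|^2$. The self-adjoint part $A_{\rm sa}$ is a retract of $A$ under $a\mapsto(a+a^*)/2$, so it is overt. It inherits (N1) and (N2). For self-adjoint $a,b$ and $c=a+ib$,
$$\|a\|^2=\|(c+c^*)/2\|^2\le\|c\|^2=\|a^2+b^2\|.$$
Thus $A_{\rm sa}$ is a real C\*-locale. Since $A=A_{\rm sa}\oplus iA_{\rm sa}$, morphisms of C\*-locales correspond exactly to homomorphisms of their self-adjoint parts.

A $\mathbb Q[i]$-algebra homomorphism $\chi:A\to\mathbb C$ is contractive by the argument of §6. It is real on $A_{\rm sa}$ by Arens's trick [A], as follows. If $a=a^*$, $\|a^2\|<M$ and $\chi(a)=\alpha+i\beta$, then for all $t\in\mathbb Q$,
$$(\beta+t)^2\le\|a+it\|^2=\|a^2+t^2\|\le M+t^2 .$$
So $2\beta t\le M$ for all $t$, and $\beta=0$. Hence $\operatorname{Spec}A_{\rm sa}$ classifies the characters of $A$. This is part 2.

The evaluation maps in part 3 are the complexification of $\Gamma$ and the map $\eta$, so both are isomorphisms. The first is isometric because $\|a\|^2=\|a^*a\|$ and $a^*a$ is self-adjoint. The adjunction is therefore an anti-equivalence.

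It remains to justify the conventions of §1. Every C\*-locale is of the form $[X,\mathbb C]$, so it carries an action of $\mathbb C$ extending that of $\mathbb Q[i]$. This action is unique by (D3), applied to $\lambda\mapsto(\lambda f)(x)$. Every morphism and every character is given by composition with a map of locales, so it is $\mathbb C$-linear and contractive. Our category and our spectrum are therefore exactly those of [H]. ∎
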